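\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Correlations between class groups]{On correlations between class groups of quadratic fields: independence of $4$-ranks}
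\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $4$-ranks of the class groups of discriminants $-n-l_1,\dots,-n-l_k$ are asymptotically independent, each with the Cohen--Lenstra--Gerth distribution. The result is unconditional, holds in natural density for any number of distinct shifts, and extends to real fields and to pairwise non-proportional linear polynomials. We also show that the $4$-rank at one shift is independent of the whole $2$-primary class groups, and of the M\"obius function, at the other shifts.
\end{abstract}

\maketitle

\section{Introduction}

Once the distribution of an arithmetic function is known, one asks whether its values at $n$ and $n+l$ influence each other. For class numbers this question was taken up by Kumaraswamy \cite{K}, who gave an asymptotic formula for $\sum h(-n)h(-n-l)$ over fundamental discriminants not congruent to $1 \pmod 8$. Walker \cite{Wa} later treated Hurwitz class numbers. These results concern the size of the class group, which is governed by an Euler product. Here we study the same question for its structure.

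Let $\Cl(D)$ be the narrow class group of the quadratic field of fundamental discriminant $D$. Genus theory determines its $2$-rank, so the first unpredictable invariant at $2$ is the $4$-rank
\[
\rho(D)=\dim_{\F_2}2\Cl(D)/4\Cl(D).
\]
Put $\eta_j=\prod_{i=1}^j(1-2^{-i})$. Gerth's extension \cite{G} of the Cohen--Lenstra heuristics predicts that $\rho(D)=j$ with probability
\[
\pi_-(j)=\frac{2^{-j^2}\eta_\infty}{\eta_j^2}\quad(D<0),\qquad
\pi_+(j)=\frac{2^{-j(j+1)}\eta_\infty}{\eta_j\eta_{j+1}}\quad(D>0).
\]
This was proved by Fouvry and Kl\"uners \cite{FK1,FK2}. We determine all of its additive correlations.

\begin{theorem}\label{thm1}
Let $L_i(n)=a_in+b_i$, for $1\le i\le k$, be pairwise non-proportional polynomials with integer coefficients and $a_i\ne0$. Let $\cN(X)$ be the set of $1\le n\le X$ for which every $L_i(n)$ is a fundamental discriminant. Then for all $j_1,\dots,j_k\ge0$,
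\[
\#\{n\in\cN(X):\rho(L_i(n))=j_i\text{ for all }i\}=\#\cN(X)\prod_{i=1}^k\pi_{\sgn a_i}(j_i)+o(X).
\]
\end{theorem}

\begin{remark}
By the squarefree sieve, $\#\cN(X)\gg X$ unless there is a congruence obstruction. For $D<0$ we have $\rho(D)=0$ exactly when $h(D)/2^{\omega(D)-1}$ is odd. This therefore happens at $k$ given shifts simultaneously with probability $(0.2887\ldots)^k$. The moment bounds of \cite{FK2} and H\"older's inequality allow us to pass to mixed moments. For example, $2^{\rho(-n)}2^{\rho(-n-l)}$ has mean value $4$ for every unobstructed $l\neq 0$.
\end{remark}

To our knowledge no case of Theorem \ref{thm1} with $k\ge2$ was known. For a single discriminant, Smith \cite{S1,S2} has found the distribution of the whole group $2\Cl(D)[2^\infty]$. Joint laws of $4$-ranks have been obtained for fields that share their variable ramified primes: by Fouvry and Kl\"uners \cite{FK3} for $\Q(\sqrt{d})$ and $\Q(\sqrt{-d})$, and by Xu and Zhu \cite{XZ} for $\Q(\sqrt{-d})$ and $\Q(\sqrt{-d_0d})$. These works vary the prime factors of the discriminant freely, which one cannot do for $n$ and $n+l$ at once.

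The $4$-ranks are also independent of the sizes of the class groups. In particular, the sum studied in \cite{K} divides among the pairs of $4$-ranks in the expected proportions.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, suppose that every $a_i$ is negative. Then
\[
\sum_{\substack{n\in\cN(X)\\ \rho(L_i(n))=j_i\ \forall i}}\prod_{i=1}^kh(L_i(n))=\prod_{i=1}^k\pi_-(j_i)\sum_{n\in\cN(X)}\prod_{i=1}^kh(L_i(n))+o(X^{1+k/2}).
\]
\end{theorem}

\subsection{Correlations involving tame functions}
Call $g:\Z\to\{0,1\}$ \emph{tame} if there is a constant $C\ge1$ with the following property. Let $K\ge2$, and let $Q$ be a product of at most $K$ distinct primes, all larger than $C$. Then, as $m$ runs over the non-zero integers coprime to $Q$ with $\omega(m)\le K$, at most $\exp(K^C)$ different functions $u\mapsto g(um)$ arise on the positive divisors of $Q$.

\begin{theorem}\label{thm3}
Let $L_i(n)=a_in+b_i$, for $0\le i\le k$, have integer coefficients and $a_i\neq0$, and suppose that none of $L_1,\dots,L_k$ is proportional to $L_0$. Let $g_1,\dots,g_k$ be tame. Let $\mathcal A(X)$ be the set of $1\le n\le X$ such that $L_0(n)$ is a fundamental discriminant and $g_i(L_i(n))=1$ for $1\le i\le k$. Then for every $j\ge0$,
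\[
\#\{n\in\mathcal A(X):\rho(L_0(n))=j\}=\pi_{\sgn a_0}(j)\,\#\mathcal A(X)+o(X).
\]
\end{theorem}

By Lemma \ref{tame}, the conditions $\mu(m)=1$, $\mu(m)=-1$ and $2\Cl(m)[2^\infty]\cong A$, for any fixed group $A$, are tame. Thus $\rho(-n)$ is independent of the M\"obius function and of the full $2$-class groups at any finite set of other shifts. We do not prove that the $8$-ranks at two shifts are independent of each other.

The $4$-rank is determined by the Legendre symbols among the prime factors of the discriminant. Controlling these for the large prime factors of several shifted integers is a problem of Chowla--Elliott type, and we avoid it. Instead we multiply $n$ and its shifts by an integer $d$ with many prime factors, so that each product arises from many pairs $(n,d)$. After a random thinning, tameness allows all the shifted values in a short window to be described by very few bits. We then show that the $4$-ranks of the twists of one integer are far too unpredictable to follow any such description, whatever its large prime factors do.

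Multiplying through by $d$ is the starting point of Tao's work \cite{T} on Chowla's conjecture, which also compares amounts of information in a short window. The resulting graphs were studied by Helfgott and Radziwi\l\l\ \cite{HR}, and multipliers with many prime factors were used by Pilatte \cite{P}. Sampling vertices to shorten a union bound is a familiar device for dense constraint problems \cite{AVKK}, and it is applied to a divisor graph in \cite{O}. We use no theorem from these papers.

\subsection*{Notation}
We write $\omega(n)$ for the number of primes dividing $n$, and $\omega_{\cQ}(n)$ for the number that lie in a set $\cQ$. The Legendre symbol, written additively, is $[m/p]\in\F_2$. We do not count $1$ as a fundamental discriminant. Implied constants may depend on the data fixed in the statement being proved.

\section{The main proposition}

Fix a sign $\iota=\pm1$ and an integer $e\ge1$. Let
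\[
N_e(D)=\prod_{i=0}^{e-1}(2^{\rho(D)}-2^i)
\]
be the number of linearly independent $e$-tuples in $\F_2^{\rho(D)}$. Its expectation $\mathfrak m_e$ under $\pi_\iota$ is $1$ if $\iota=-1$ and $2^{-e}$ if $\iota=1$. For $n\geq1$ put $F(n)=N_e(\iota n)-\mathfrak m_e$ if $\iota n$ is a fundamental discriminant, and $F(n)=0$ otherwise. By \cite{FK2} every moment of $2^{\rho(D)}$ is bounded, so
\begin{equation}\label{fourth}
\sum_{n\le X}F(n)^4\ll X.
\end{equation}

\begin{proposition}\label{main}
Let $k\ge1$, let $g_1,\dots,g_k$ be tame, and let $a_i,b_i$ be non-zero integers. Put $G(n)=\prod_{i=1}^kg_i(a_in+b_i)$. Then
\[
\sum_{n\le X}F(n)G(n)=o(X).
\]
\end{proposition}

Throughout this section $X$ is large, $r=\log\log X$, and $C$ is a tameness constant for all the $g_i$.

\subsection{R\'edei's criterion}
A \emph{table} on a finite set $I$ consists of elements $\kappa_i,\kappa_i',R_{ij}\in\F_2$, for distinct $i,j\in I$, such that $R_{ij}+R_{ji}=\kappa_i\kappa_j$. By quadratic reciprocity, distinct odd primes $(p_i)_{i\in I}$ carry the table
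\[
\kappa_i=[-1/p_i],\quad\kappa_i'=[2/p_i],\quad R_{ij}=[p_j^*/p_i],\qquad\text{where }p^*=(-1)^{(p-1)/2}p.
\]
Write a fundamental discriminant as $D=\Delta_0\prod_{i\in I}p_i^*$ with $\Delta_0\in\{1,-4,8,-8\}$. Define $\kappa_0,\kappa_0'$ by requiring $\Delta_0=(-1)^{\kappa_0}2^{\kappa_0'}$ up to squares.

R\'edei and Reichardt \cite{RR} showed that $2^{\rho(D)}$ is the number of unordered factorisations $D=D_1D_2$, into possibly empty products of the prime discriminants of $D$, such that the Kronecker symbol of each factor is $1$ at every prime dividing the other. For $D_1=\prod (p_i^*)^{x_i}$ with $x\in\F_2^I$, these conditions read
\[
\sum_{j\ne i}R_{ij}(x_i+x_j)+(\kappa_0\kappa_i+\kappa_0'\kappa_i')x_i=0\quad(i\in I),
\]
together with $\sum_i\kappa_i'x_i=0$ if $\Delta_0\ne1$.

Assume that $(\kappa_i,\kappa_i')$ takes all four values. If $\Delta_0=1$, the solution space has dimension $\rho(D)+1$ and contains $(1,\dots,1)$. Otherwise it has dimension $\rho(D)$ and does not contain this vector. Put $V=\F_2^e$. Detecting the equations with characters, we find in both cases that
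\begin{equation}\label{charsum}
N_e(D)=2^{-e(\#I+1)}\sum_{\ba,\bb,\bc}(-1)^{\psi(\ba,\bb,\bc)},
\end{equation}
where
\[
\psi=\sum_{i\ne j}R_{ij}\,\bb_i\cdot(\ba_i+\ba_j)+\sum_i(\kappa_0\kappa_i+\kappa_0'\kappa_i')\,\bb_i\cdot\ba_i+\sum_i\kappa_i'\,\bc\cdot\ba_i.
\]
Here $\ba,\bb\in V^I$, and the $\ba_i$ are required to span $V$ affinely. The variable $\bc$ runs over $V$ if $\Delta_0\ne1$, and $\bc=0$ if $\Delta_0=1$.

Let $n=2^\nu\prod_{i\in I}p_i$. Whether $\iota n$ is fundamental, and if so the value of $\Delta_0$, depends only on $\nu$ and $\sum\kappa_i$. Thus \eqref{charsum} expresses $F(n)$ in terms of $\nu$ and the table. We use the same expression to define $F$ for an abstract table.

\subsection{Analysis of random tables}
Given a table on $I$ and a subset $\cM$, we \emph{randomise along $\cM$} as follows: for each pair $\{i,j\}$ meeting $\cM$, we add an independent uniform bit to both $R_{ij}$ and $R_{ji}$. The next lemma adapts the analysis of unlinked indices in \cite{HB2,FK2} to a growing number of twists. For two twists, compare \cite{XZ}.

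\begin{lemma}\label{random}
Suppose that $\#(I\setminus\cM)\le r^{1/4}$ and that $(\kappa_i,\kappa_i')$ takes each value at least $r/5$ times on $\cM$. Fix $\nu$ and randomise along $\cM$. Let $I_1,\dots,I_m$ be distinct subsets of $I$ containing $\cM$, with $m\le4r^{1/4}$, and let $F_\alpha$ be the value of $F$ for the table restricted to $I_\alpha$. Then
\[
\E F_\alpha\ll\exp(-r/5),\qquad\E F_\alpha^2\ll1,
\]
and for any $f_1,\dots,f_m\in\{1,2\}$,
\[
\E\prod_\alpha F_\alpha^{f_\alpha}=\prod_\alpha\E F_\alpha^{f_\alpha}+O(\exp(-r/5)).
\]
\end{lemma}

\begin{proof}
We may assume that each $I_\alpha$ corresponds to a fundamental discriminant, since otherwise $F_\alpha$ vanishes identically. Write $F_\alpha=X_\alpha-\mathfrak m_e$, and expand $\prod X_\alpha^{f_\alpha}$ by \eqref{charsum}. For $i\in I_\alpha$, the $f_\alpha$ copies of $(\ba_i,\bb_i)$ form a vector $u_i^\alpha$ in $V_\alpha=V^{2f_\alpha}$. Give $V_\alpha$ the quadratic form $\Phi_\alpha$ that sums $\ba\cdot\bb$ over the copies. The form $\Phi=\sum\Phi_\alpha$ on $\bigoplus V_\alpha$ is non-degenerate, of dimension $2N$ with $N=e\sum f_\alpha\ll r^{1/4}$. Let $\pi_i$ be the projection onto the sum of those $V_\alpha$ with $i\in I_\alpha$, and put $u_i=\sum_{\alpha:\,i\in I_\alpha}u_i^\alpha$.

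For $\ell\in\cM$ and $i\neq\ell$, the bit attached to $\{\ell,i\}$ occurs in the exponent with coefficient $\Phi(\pi_iu_\ell+u_i)$. A term therefore has expectation zero unless
\begin{equation}\label{survive}
\Phi(\pi_iu_\ell+u_i)=0\qquad(\ell\in\cM,\ i\in I),
\end{equation}
and in that case it is constant. Call a term \emph{regular} if, for each $\alpha$, all the $u_i^\alpha$ lie in one coset of a totally singular subspace of $V_\alpha$ of dimension $ef_\alpha$. Regular terms satisfy \eqref{survive}. We claim that the other solutions of \eqref{survive} contribute at most
\begin{equation}\label{irregular}
\exp(O(r^{1/2}))(3/4)^{\#\cM}.
\end{equation}

By \eqref{survive} with $i\in\cM$, the affine span of $(u_\ell)_{\ell\in\cM}$ is a coset $u+U$ with $U$ totally singular. Hence $\dim U\le N$. There are $\exp(O(r^{1/2}))$ choices for this coset, the $u_i$ with $i\notin\cM$, and the variables $\bc$. Fix these, and note that each term has modulus at most $2^{-N\#\cM}$. If $\dim U<N$, each $u_\ell$ has at most $2^{N-1}$ values, which is acceptable. Now let $\dim U=N$. Suppose that for some $i\notin\cM$ the function $x\mapsto\Phi(\pi_ix+u_i)$ is not identically zero on $u+U$. It has degree at most $2$, so it vanishes on at most three quarters of the coset, which is again acceptable.

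In the remaining case all these functions vanish on $u+U$. Let $\langle\,,\rangle$ be the polar form of $\Phi$. Taking second differences gives $\langle\pi_ix,x'\rangle=\langle\pi_ix,\pi_ix'\rangle=0$ for $x,x'\in U$. Therefore $\pi_iU\subset U^\perp=U$. Since the $I_\alpha$ are distinct, the projection onto each $V_\alpha$ is a product of operators $\pi_i$ and $1-\pi_i$. It follows that $U=\bigoplus U_\alpha$, where $U_\alpha\subset V_\alpha$ is totally singular of dimension $ef_\alpha$. Moreover $\Phi$ vanishes on $\pi_iu+u_i+\pi_iU$. So $\pi_iu+u_i$ is orthogonal to $\pi_iU$ inside the image of $\pi_i$, and hence lies in $\pi_iU$. The term is thus regular, and the claim follows.

The sum of the regular terms factorises as $\prod_\alpha S_\alpha(f_\alpha)$, where $S_\alpha(f)$ is the sum of the regular terms of $X_\alpha^f$. There are $O(1)$ possible cosets for each $\alpha$, so $S_\alpha(f)\ll1$. We apply the claim to all subfamilies and expand $\prod(X_\alpha-\mathfrak m_e)^{f_\alpha}$. This multiplies \eqref{irregular} by $\exp(O(m))$. As $\frac45\log\frac43>\frac15$, the last two assertions of the lemma follow.

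It remains to evaluate $S_\alpha(1)$. The $\ba_i$ span $V$ affinely, so a regular term has $\bb_i=\beta+\Lambda\ba_i$ for a unique $\beta\in V$ and a unique alternating matrix $\Lambda$. Let $s\ge2r/5$ be the number of $i\in I_\alpha$ with $\kappa_i=1$. Using $R_{ji}=R_{ij}+\kappa_i\kappa_j$, we obtain
\[
\psi=\sum_{i<j}\kappa_i\kappa_j\,\ba_i\cdot\Lambda\ba_j+\sum_i\bigl((s+\kappa_0+1)\kappa_i\beta+\kappa_i'(\bc+\kappa_0'\beta)\bigr)\cdot\ba_i.
\]
Dropping the spanning condition costs $O(2^{-\#\cM})$. If $\Lambda\ne0$, the polar form of $\psi$ has rank at least $2(s-1)$, so the average of $(-1)^\psi$ over $\ba$ is $O(2^{-s})$. If $\Lambda=0$, the average is $1$ when $(s+\kappa_0+1)\beta=0$ and $\bc=\kappa_0'\beta$, and is $0$ otherwise. Now $s+\kappa_0$ is odd precisely when $\iota=-1$. So there are $2^e$ such pairs $(\beta,\bc)$ if $\iota=-1$, and one if $\iota=1$. Hence $S_\alpha(1)=\mathfrak m_e+O(2^{-2r/5})$, as required.
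\end{proof}

\subsection{Choice of parameters}
Fix $0<\ve<1$ and a large constant $A\geq6$. Let $P$ run over the powers of $2$ in $[r^4,r^A]$. Let $\omega_0(n)$ count the prime factors of $n$ in the union of the intervals $(P,2P]$, and let $\cL_0=\log(A/4)+o(1)$ be the sum of the reciprocals of all primes in this union. Tur\'an's inequality $\sum_{n\le X}(\omega_0(n)-\cL_0)^2\ll X\cL_0$ and \eqref{fourth} give
\begin{equation}\label{turan}
\sum_{n\le X}F(n)G(n)=\frac1{\cL_0}\sum_PS_P+O(X\cL_0^{-1/2}),
\end{equation}
where
\[
S_P=\sum_{P<p\le2P}\ \sum_{n\le X/p}F(pn)G(pn).
\]
For given $P$, let $\cP$ be the set of primes in $(P,2P]$, and put
\[
T=\#\cP\ge r^3,\qquad Y=X/P,\qquad V_P=\frac1{TY}\sum_{p\in\cP}\sum_{n\le X/p}F(pn)^2.
\]
We shall prove that, for large $X$ and every $P$,
\begin{equation}\label{goal}
|S_P|\le TY\bigl(2\ve+3\sqrt{\ve V_P}\bigr).
\end{equation}
This suffices. Indeed $\sum_PTY\le2X\cL_0$, and $\sum_PTYV_P=\sum_{n\le X}F(n)^2\omega_0(n)\ll X\cL_0$ by \eqref{fourth}. So \eqref{turan} is $O(X\sqrt\ve+X\cL_0^{-1/2})$, with a constant independent of $\ve$ and $A$.

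From now on $P$ is fixed, and $B$ is a constant that is large in terms of $\ve,A,C,k$. Implied constants may depend on all of these, but not on $P$. Put
\[
\lambda=\lfloor r^{1/10}\rfloor,\qquad\tau=\lfloor r^{1/4}\rfloor.
\]

By the Landau--Page theorem \cite[Ch.~14]{D}, there is an absolute $c>0$ such that at most one primitive real character of conductor at most $\exp(r^5)$ has a real zero exceeding $1-cr^{-5}$. Let $f_0$ be the odd part of its conductor, so that $f_0\to\infty$ with $X$. If there is no such character, conditions involving $f_0$ are to be ignored.

Let $\cQ$ be the set of primes in $(2r^A,r^B]$ that do not divide $f_0$. Since $\omega(f_0)\le r^5$, we have $\cL=\sum_{q\in\cQ}1/q=\log(B/A)+o(1)$. Define
\[
J=\Bigl\lfloor\Bigl(1-\frac1{6k}\Bigr)\cL\Bigr\rfloor,\quad J'=\Bigl\lfloor\Bigl(1+\frac1{6k}\Bigr)\cL\Bigr\rfloor,\quad\gamma=\lambda^{J-J'}r^{-C-2A-2}.
\]
For large $B$ we have $J-k(J'-J)\ge\cL/3$, and hence
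\begin{equation}\label{degree}
\gamma^k\lambda^J\ge r^4.
\end{equation}

The sum of $1/d$ over products $d$ of $\lambda$ distinct primes of $\cQ$ is $(1+o(1))\cL^\lambda/\lambda!$. These products occupy $O(\lambda\log r)$ dyadic intervals. So there is a power of two $H=\exp(O(\lambda\log r))$ for which the set $\cD$ of such products in $(H,2H]$ satisfies $\#\cD\ge H\cL^\lambda/(r\lambda!)$. As $H\ge r^{A\lambda}$, the number $\#\cD$ exceeds every fixed power of $r$. The density of integers with $\omega_\cQ\ge\lambda+J$ is at most $\theta=\cL^{\lambda+J}/(\lambda+J)!$, and
\begin{equation}\label{theta}
H\theta\ll r\lambda^{-J}\#\cD.
\end{equation}

Call a non-zero integer $y$ \emph{normal} if $\omega(y)\le2r$, if $q^2\nmid y$ for all $q\in\cQ$, and if $\lambda+J\le\omega_\cQ(y)\le\lambda+J'$. Call a prime $\ell$ \emph{medium} if
\[
\exp(r^{10})<\ell\le X^{\exp(-r^{1/8})}.
\]

\subsection{Estimates for character sums}
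Call $y$ \emph{eligible} if it is normal, $1\le y\le2HY$, and $y$ is $2^\nu$ times an odd squarefree number with $\nu\in\{0,2,3\}$. Number its odd prime factors in increasing order. The \emph{type} of $y$ consists of $\nu$, the table of these primes, the set $\cM$ of indices of medium primes, and the set of indices of primes in $\cQ$. There are $\exp(O(r^2))$ types.

A divisor $d\in\cD$ of $y$ corresponds to a set $\delta$ consisting of $\lambda$ of the indices of primes in $\cQ$. A type has $O(\lambda^{J'})$ such sets $\delta$. To extend the table by a new index $*$, one chooses a vector $v=(R_{\ell*})_{\ell\in\cM}\in\F_2^\cM$ and the remaining data
\[
\xi=\bigl(\kappa_*,\kappa_*',(R_{i*})_{i\notin\cM}\bigr).
\]
Let $F_\delta(v,\xi)$ be the value of $F$ for the extended table with $\delta$ deleted.

Let $C_0\ge1$ be a large constant depending only on $e$. We call an eligible $y$, or its type, \emph{good} if the following two conditions hold.
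\begin{enumerate}
\item[(i)] At most $r^{1/5}$ odd prime factors of $y$ are not medium, and each odd class modulo $8$ contains at least $r/5$ medium prime factors of $y$.
\item[(ii)] For every $\xi$, all distinct $\delta_1,\dots,\delta_m$ with $1\le m\le2\tau$, and all $f_\alpha\in\{1,2\}$,
\[
\Bigl|\E_{v\in\F_2^\cM}\prod_\alpha F_{\delta_\alpha}(v,\xi)^{f_\alpha}\Bigr|\le\begin{cases}C_0^m&\text{if every }f_\alpha=2,\\ \exp(-r/20)&\text{otherwise.}\end{cases}
\]
\end{enumerate}
If $y$ is good and $p\in\cP$ does not divide $y$, then
\begin{equation}\label{actual}
F(py/d)=F_\delta(v,\xi),\qquad v=([p^*/\ell])_{\ell\mid y,\ \ell\text{ medium}},
\end{equation}
where $\xi$ does not depend on $d$.

The next proof combines a bilinear estimate with the prime number theorem in progressions, as is usual in this subject; see \cite{HB1} and \cite[\S6]{S1}.

\begin{lemma}\label{good}
Uniformly for $d\in\cD$, there are $o(Y)$ integers $n\le Y$ for which $nd$ is eligible but not good.
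\end{lemma}

\begin{proof}
The mean number of non-medium prime factors of $nd$ is $O(r^{1/8})$. The medium primes in each odd class modulo $8$ have reciprocal sum $(\frac14+o(1))r$. By the inequalities of Markov and Tur\'an, (i) fails for $o(Y)$ values of $n$. We also discard the $o(Y)$ multiples of $f_0$.

Define the \emph{frame} of a type by erasing the $R_{ij}$ for the pairs that meet $\cM$. Fix a frame satisfying (i), and complete it uniformly at random. Let $Z$ be one of the averages in (ii). Lemma \ref{random}, applied with the index $*$ adjoined, gives $\E Z=\Pi+O(\exp(-r/5))$, where $\Pi=\prod\E F_{\delta_\alpha}^{f_\alpha}$. Next adjoin two indices with the same $\xi$, and apply the lemma to the resulting $2m$ distinct sets. This gives $\E Z^2=\Pi^2+O(\exp(-r/5))$. The lemma also shows that $|\Pi|\le(C_0/2)^m$, and that $|\Pi|\le\exp(-r/5+O(\tau))$ if some $f_\alpha=1$. By Chebyshev's inequality, $|Z-\Pi|>\exp(-r/19)$ with probability at most $\exp(-r/12)$. There are $\exp(O(\tau\log r))$ averages in (ii). So all but a proportion $\exp(-r/20)$ of the completions are good.

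By Fourier inversion on the erased entries, it now suffices to prove that
\begin{equation}\label{cancel}
\sum_n(-1)^{\sum_{(i,j)\in\mathcal E}R_{ij}}\ll Y\exp(-r^3/200)
\end{equation}
for every non-empty set $\mathcal E$ of pairs $i<j$ meeting $\cM$. Here $n\le Y$, $f_0\nmid n$, and $nd$ is eligible with the given frame. The error in \eqref{cancel} can be summed over all $\exp(O(r^2))$ types. Put $z=\exp(r^3)$, and split the sum according to the number of prime factors of $nd$ up to $z$. There are two cases.

Suppose first that some pair in $\mathcal E$ corresponds to primes $\ell'>\ell>z$. Both divide $n$, and at least one is medium. Write $n=n'\ell\ell'$ and fix $n'$. Apart from the conditions $\ell<\ell'$ and $\ell\ell'\le Y/n'$ and the symbol $(\ell/\ell')$, every condition and every factor involves only one of the two primes. For coefficients of modulus at most $1$, \cite[Lemma 4]{HB1} gives
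\[
\sum_{M<\ell\le2M}\ \sum_{M'<\ell'\le2M'}\alpha_\ell\beta_{\ell'}\Bigl(\frac\ell{\ell'}\Bigr)\ll MM'\min(M,M')^{-1/32}.
\]
To allow for the two joint conditions, cut each dyadic range into $\Delta=\lceil z^{1/100}\rceil$ equal parts. The boundary curves meet $O(\Delta)$ of the resulting boxes, which we estimate trivially. This gives the bound $O(MM'(\Delta^2z^{-1/32}+\Delta^{-1}))$. Summing over the dyadic ranges and over $n'$, we obtain $O(Y(\log X)^3z^{-1/100})$.

Otherwise every pair in $\mathcal E$ joins a medium prime to a prime at most $z$. Choose a medium index occurring in $\mathcal E$, let $\ell$ be the corresponding prime, and fix $n'=n/\ell$. Up to sign, we are summing $(\ell/f)$ over the primes $\ell$ in a class modulo $8$ and in a subinterval of $(\exp(r^{10}),Y/n']$. Here $f$ is an odd squarefree divisor of $n'd$ with $1<f\le z^{2r}$. Since $f_0\nmid nd$, we have $f\ne f_0$. Detect the class modulo $8$ by characters. The characters that arise are non-principal and of conductor at most $\exp(r^5)$, and they have no real zero above $1-cr^{-5}$. By the prime number theorem for characters \cite[Ch.~20]{D}, the sum is $O((Y/n')\exp(-c'r^5))$ for some $c'>0$. Summing over $n'$ completes the proof of \eqref{cancel}.
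\end{proof}

\subsection{A large deviation estimate}
Put $s=\lfloor r\rfloor$. We cut any finite sequence of real numbers into consecutive \emph{batches}, each made of $\tau$ consecutive \emph{blocks} of $s$ terms, leaving fewer than $s\tau$ terms at the end. A block is \emph{biased} if its sum exceeds $\ve s$ in absolute value. The sequence is \emph{bad} if some batch contains at least $\ve\tau$ biased blocks.

\begin{lemma}\label{deviation}
Fix a good type, a sequence of distinct sets $\delta$, and coefficients $\sigma_\delta\in\{0,1\}$. The proportion of $v\in\F_2^\cM$ for which the sequence $(\sigma_\delta F_\delta(v,\xi))_\delta$ is bad for some $\xi$ is at most $\exp(-\tau)$.
\end{lemma}

\begin{proof}
Fix $\xi$ and $m=\lceil\ve\tau\rceil$ blocks. The blocks are disjoint, so on expanding the squares and using (ii) we get
\[
\E_v\prod_{\text{blocks}}\Bigl(\sum_{\delta\in\text{block}}\sigma_\delta F_\delta(v,\xi)\Bigr)^2\le(C_0s)^m+s^{2m}\exp(-r/20)\le2(C_0s)^m.
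\]
Hence all $m$ blocks are biased with probability at most $2(C_0/(\ve^2s))^m$. There are at most $2^{r^{1/5}+2}$ choices of $\xi$, there are $r^{O(1)}$ batches, and there are at most $2^\tau$ choices of blocks in a batch. The lemma follows, since $s\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
We must prove \eqref{goal}. The quantity $\#\cD\cdot S_P$ is the sum of $F(pn)G(pn)$ over the triples $(p,n,d)$ with $p\in\cP$, $n\le X/p$ and $d\in\cD$. To such a triple we attach
\[
y=nd,\qquad y_i=(a_ipn+b_i)d=a_ipy+b_id\quad(1\le i\le k).
\]
No prime of $\cQ$ divides $a_ip$. By Tur\'an's inequality, if $B$ is large, then $n$ and all the $a_ipn+b_i$ have between $J$ and $J'$ prime factors in $\cQ$, outside a proportion $\ve/2$ of the triples. Outside a further proportion $o(1)$, these integers are coprime to $d$, are divisible by no $q^2$ with $q\in\cQ$, and have at most $3r/2$ prime factors. For the last point we use the Hardy--Ramanujan inequality, by which only $X\exp(-c''r)=o(Y)$ integers of size $O(X)$ have more, for some $c''>0$.

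If $y$ is normal, $(n,d)=1$ and $F(pn)\ne0$, then $y$ is eligible. By Lemma \ref{good}, at most $\ve TY\#\cD$ triples with $F(pn)\ne0$ fail to have $y$ good and every $y_i$ normal. Cauchy's inequality now gives
\begin{equation}\label{reduced}
|\#\cD\cdot S_P-\Sigma|\le\sqrt{\ve V_P}\,TY\#\cD,
\end{equation}
where
\[
\Sigma=\sum_{y\text{ good}}\sum_{p\in\cP}\sum_{\substack{d\in\cD,\ d\mid y\\ d\ge py/X}}\sigma(y,p,d)F(py/d),\qquad
\sigma(y,p,d)=\prod_{i=1}^k\mathbf 1_{y_i\text{ normal}}\,g_i(y_i/d).
\]

\subsubsection{Thinning the sum}
Write $y=tH+h$ with $1\le h\le H$ and $0\le t<2Y$. We call $(tH,tH+H]$ the \emph{window} of $t$. Then
\[
y_i=a_ipHt+h_i,\qquad h_i=a_iph+b_id,
\]
and $|h_i|\le C_1PH$ for a constant $C_1$. Form a random set $\cR$ by including each $(i,p,h')$, with $1\le i\le k$, $p\in\cP$ and $|h'|\le C_1PH$, independently with probability $\gamma$. For good $y$, let $\cD(y,p)$ be the set of divisors $d\in\cD$ of $y$ such that $(i,p,h_i)\in\cR$ for every $i$. Then
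\begin{equation}\label{thinned}
\gamma^k\Sigma=\E_\cR\sum_{y\text{ good}}\sum_{p\in\cP}\sum_{\substack{d\in\cD(y,p)\\ d\ge py/X}}\sigma(y,p,d)F(py/d).
\end{equation}

Since $b_i\ne0$, distinct $d$ give distinct $h_i$. Therefore $\#\cD(y,p)$ is a binomial random variable with mean
\[
\mu_y=\gamma^k\#\{d\in\cD:d\mid y\}\ll\gamma^k\lambda^{J'}.
\]
Put $\cW=\gamma^kTY\#\cD$. There are at most $2HY\theta$ good integers, so \eqref{degree} and \eqref{theta} give the second of the bounds
\begin{equation}\label{sizes}
T\sum_{y\text{ good}}\mu_y\le2\cW,\qquad T\,\#\{y\text{ good}\}\ll r^{-3}\cW.
\end{equation}
The first holds because each $d\in\cD$ has at most $2Y$ multiples up to $2HY$. By Cauchy's inequality,
\begin{equation}\label{fluct}
\E_\cR\sum_{y\text{ good}}\sum_{p\in\cP}\bigl|\#\cD(y,p)-\mu_y\bigr|\le T\sum_{y\text{ good}}\mu_y^{1/2}\ll r^{-3/2}\cW.
\end{equation}

\subsubsection{Analysis of a window}
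Call $(y,p)$ \emph{bad} if the sequence $\sigma(y,p,d)F(py/d)$, with $d\in\cD(y,p)$ in increasing order, is bad. This forces $p\nmid y$, since otherwise every term vanishes. Put $r'=\lceil r^2\rceil$, and call a good integer $y$ \emph{spoiled} if $(y,p)$ is bad for at least $r'$ primes $p\in\cP$.

Let $Z(t)$ be the number of $(i,p,h')\in\cR$ such that
\[
\lambda+J\le\omega_\cQ(a_ipHt+h')\le\lambda+J',
\]
and put $Z^*(t)=\lceil(2r)^C\rceil Z(t)+1$. The following lemma is the heart of the proof.

\begin{lemma}\label{window}
For every $\cR$, there are at most $Y\exp(-r^2)$ values $0\le t<2Y$ whose window contains at least $Z^*(t)$ spoiled integers.
\end{lemma}

\begin{proof}
Let $W=\prod_{q\in\cQ}q\le X^{1/4}$, and fix the class of $t$ modulo $W$. This determines which primes of $\cQ$ divide each of the integers $tH+h$ and $a_ipHt+h'$. In particular it determines $Z^*=Z^*(t)$, which we may assume is at most $H$. For each $t$ to be counted, choose $Z^*$ spoiled integers in its window and make the following \emph{record}.
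\begin{enumerate}
\item[(a)] For each $(i,p,h')$ counted by $Z(t)$, record whether $y'=a_ipHt+h'$ is normal. If it is, let $Q$ be the product of its prime factors in $\cQ$, and record the function $u\mapsto g_i(uy'/Q)$ on the divisors of $Q$.
\item[(b)] For each chosen $y=tH+h$, record $h$, the type of $y$, and $r'$ primes $p$ for which $(y,p)$ is bad.
\end{enumerate}
By tameness with $K=2r$, there are at most $(1+\exp((2r)^C))^{Z(t)}\le\exp(2Z^*)$ possibilities for (a). There are at most $(H\exp(O(r^2))T^{r'})^{Z^*}$ possibilities for (b). So there are at most $\exp(O(Z^*r^2\log r))$ records.

Fix a record, one of the chosen $y$, and one of its $r'$ primes $p$. The set $\cD(y,p)$, and the set of indices $\delta$ corresponding to each of its elements, are determined by $\cR$, the class of $t$, and (b). The coefficients $\sigma(y,p,d)$ are determined by (a). Indeed $(i,p,h_i)\in\cR$ for $d\in\cD(y,p)$, and $y_i$ can be normal only if this triple is counted by $Z(t)$. By \eqref{actual} and Lemma \ref{deviation}, the vector $([p^*/\ell])_\ell$, indexed by the medium prime factors of $y$, lies in a subset of $\F_2^\cM$ of density at most $\exp(-\tau)$. This subset depends only on $\cR$, the class of $t$ and the record. Taking the $r'$ primes together, the array of these symbols has at most $2^{r'\#\cM}\exp(-\tau r')$ possible values.

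Since $[p^*/\ell]=[\ell/p]$, a given array confines each medium prime factor of $y$ to a proportion $2^{-r'}$ of the reduced classes modulo the product of the $r'$ primes. This modulus is at most $\exp(r^3)$, whereas $\ell>\exp(r^{10})$. By the Brun--Titchmarsh inequality, the medium primes in these classes have reciprocal sum $O(r2^{-r'})$. Let $m(y)$ be the product of the medium prime factors of $y$. As $\#\cM\le2r$, the sum of $1/m(y)$ over its possible values is at most
\[
\exp(O(r\log r)-\tau r').
\]

Medium primes exceed $H$, so the $Z^*$ numbers $m(y)$ are pairwise coprime. They are also coprime to $HW$. Their product is at most $X^{2rH\exp(-r^{1/8})}\le X^{1/4}$. Once they are given, the congruences $tH+h\equiv0\pmod{m(y)}$ leave at most $4Y/(W\prod m(y))$ values of $t$ in our class. Summing over the $m(y)$ and over the records, we find at most
\[
\frac{4Y}W\exp\bigl(Z^*(O(r^2\log r)-\tau r')\bigr)\le\frac YW\exp(-r^2)
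\]
values of $t$, because $\tau r'\gg r^{9/4}$. It remains to sum over the classes modulo $W$.
\end{proof}

\subsubsection{Analysis of the error terms}
Since $a_ipH$ is coprime to $W$, each $(i,p,h')\in\cR$ is counted by $Z(t)$ for $O(Y\theta)$ values of $t$. Hence $\E_\cR\sum_tZ(t)\ll\gamma P^2HY\theta$. By Lemma \ref{window}, there are at most $\sum_tZ^*(t)+HY\exp(-r^2)$ spoiled integers. By \eqref{theta} and the definition of $\gamma$, their expected number is
\[
\ll r^{C+2A+1}\gamma\lambda^{-J}Y\#\cD+Y\ll r^{-1}\lambda^{-J'}Y\#\cD.
\]
It follows that $\E_\cR\sum_{y\text{ spoiled}}T\mu_y\ll\cW/r$. A good integer that is not spoiled belongs to fewer than $r'$ bad pairs, and $r'\sum_y\mu_y\ll\cW/r$ by \eqref{sizes}, since $T\ge r^3$. Together with \eqref{fluct}, this gives
\begin{equation}\label{badpairs}
\E_\cR\sum_{(y,p)\text{ bad}}\#\cD(y,p)\ll\cW/r.
\end{equation}

We now remove three kinds of terms from the right side of \eqref{thinned}:
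\begin{enumerate}
\item those belonging to a bad pair;
\item those not in a batch lying wholly in the range $d\ge py/X$;
\item those in a biased block of a pair that is not bad.
\end{enumerate}
The first kind is counted by \eqref{badpairs}. There are at most $2s\tau$ terms of the second kind for each pair, and so $O(\cW/r)$ in all, by \eqref{sizes}. There are at most $\ve\sum\#\cD(y,p)$ of the third kind. The expected number of terms removed is therefore at most $3\ve\cW$ for large $X$.

The expected sum of $F(py/d)^2$ over all terms of \eqref{thinned} is at most $V_P\cW$. By Cauchy's inequality, the terms removed contribute at most $\sqrt{3\ve V_P}\,\cW$. The remaining terms form unbiased blocks, and contribute at most $\ve\,\E_\cR\sum\#\cD(y,p)\le2\ve\cW$. Thus
\[
|\Sigma|\le\bigl(2\ve+\sqrt{3\ve V_P}\bigr)TY\#\cD.
\]
With \eqref{reduced} this proves \eqref{goal}, and Proposition \ref{main} follows.\qed

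\section{Proof of the main theorems}

\subsection{Examples of tame functions}
The last part of the next lemma is a crude form of a principle used by Smith \cite{S2}: the $2$-power class groups over a grid of twists are determined by comparatively little data.

\begin{lemma}\label{tame}
The following $\{0,1\}$-valued functions are tame.
\begin{enumerate}
\item Periodic functions, the indicators of the level sets of $\mu(|m|)$, and the indicator of the fundamental discriminants.
\item The function $\mathbf 1_{a\mid m}\,g(m/a)$, where $g$ is tame and $a\ne0$.
\item For fixed $j\ge1$, the indicator of the fundamental discriminants $D$ for which $\Cl(D)/2^j\Cl(D)$ lies in a given set of isomorphism classes.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the function $u\mapsto g(um)$ is determined by a bounded amount of data: the class of $m$ to a fixed modulus, the M\"obius function of its odd part, and whether $m=1$. For (2) it suffices to enlarge $C$ so that $C>|a|$.

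For (3), let $S$ be the set of primes dividing $2Qm$, so that $\#S\le2K+1$. Let $\Gamma$ be the Galois group of the compositum of all Galois $2$-extensions of $\Q$ that are unramified outside $S\cup\{\infty\}$ and whose groups have nilpotency class at most $j$ and exponent dividing $2^j$. Its quadratic subfields lie in $\Q(\sqrt{-1},\sqrt p:p\in S)$, so $\Gamma$ is generated by $2K+2$ elements. It is therefore a quotient of the group $\Gamma_0$ that is free on $2K+2$ generators subject to this class and exponent. The lower central quotients of $\Gamma_0$ are generated by $O(K^j)$ commutators in all, so $\#\Gamma_0=\exp(O(K^j))$. A group of order $2^N$ has at most $2^{N^2}$ subgroups, so $\Gamma_0$ has $\exp(O(K^{2j}))$ subgroups.

Record the preimages in $\Gamma_0$ of the trivial subgroup, of an inertia group at each $p\in S$, and of the stabilisers of $\sqrt m$ and of each $\sqrt p$ with $p\mid Q$. There are $\exp(O(K^{2j+1}))$ possible records.

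Suppose that $D=um$ is fundamental. The record determines the stabiliser $\Gamma_D$ of $\sqrt D$. The class field belonging to $\Cl(D)/2^j\Cl(D)$ is generalised dihedral over $\Q$, of class at most $j$ and exponent dividing $2^j$, so it lies in our compositum. By class field theory, $\Cl(D)/2^j\Cl(D)$ is the largest abelian quotient of $\Gamma_D$ of exponent dividing $2^j$ that kills the intersection of $\Gamma_D$ with every conjugate of the recorded inertia groups. It is thus determined by the record. Together with (1), this proves (3).
\end{proof}

The condition $\rho(D)=j$ depends only on $\Cl(D)/4\Cl(D)$. The condition $2\Cl(D)[2^\infty]\cong A$ depends only on $\Cl(D)/2^j\Cl(D)$ once $2^{j-2}A=0$. Both are therefore tame.

\subsection{Proof of Theorems \ref{thm1} and \ref{thm3}}
We begin with Theorem \ref{thm3}. Put $\iota=\sgn a_0$ and $m=\iota L_0(n)$. Then
\[
a_0L_i(n)=\iota a_im+(a_0b_i-a_ib_0),
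\]
and the constant term is non-zero for $i\geq1$. The condition $\iota m\equiv b_0\pmod{a_0}$ is a periodic condition on $m+1$. By parts (1) and (2) of Lemma \ref{tame}, Proposition \ref{main} applies to the sum over $m$. For every $e\ge1$ it gives
\[
\sum_{n\in\mathcal A(X)}N_e(L_0(n))=\mathfrak m_e\,\#\mathcal A(X)+o(X).
\]
Now $N_e(D)$ is the number of surjections from $\F_2^{\rho(D)}$ to $\F_2^e$. A sequence of probability measures on the non-negative integers whose surjection moments tend to $\mathfrak m_e$, for every $e$, converges to $\pi_\iota$; see \cite{FK1} or \cite[Theorem 3.1]{Wd}. This proves the theorem along every sequence of $X$ on which $\#\mathcal A(X)\gg X$. Along a sequence on which $\#\mathcal A(X)=o(X)$ it is trivial. Every sequence has a subsequence of one of these kinds, so Theorem \ref{thm3} follows.

For Theorem \ref{thm1}, apply Theorem \ref{thm3} with each of $L_1,\dots,L_k$ in turn in the role of $L_0$. At the $i$th step, the tame conditions are that $L_{i'}(n)$ be fundamental for all $i'\ne i$, and that $\rho(L_{i'}(n))=j_{i'}$ for $i'>i$. This step removes the condition $\rho(L_i(n))=j_i$ and produces the factor $\pi_{\sgn a_i}(j_i)$.\qed

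\subsection{Proof of Theorem \ref{thm2}}
For $D<-4$ we have $h(D)=\pi^{-1}\sqrt{|D|}\,L(1,\chi_D)$. We recall why $L(1,\chi_D)$ can be approximated in mean by periodic functions of $D$. Summing over fundamental $D$, we have for all $N\ge1$ that
\[
\sum_{|D|\le x}\Bigl|\sum_{m\le N}\chi_D(m)\Bigr|^2\ll xN^{3/2}.
\]
For $N>x^{1/4}$ this follows from Jutila's bound $O(xN\log^8x)$ \cite{J}. For smaller $N$, extend the sum to all $D\equiv0,1\pmod4$ and open the square, which gives $O(xN\log2N+N^4)$. By partial summation and Minkowski's inequality,
\[
\sum_{|D|\le x}\Bigl|L(1,\chi_D)-\sum_{m\le M}\frac{\chi_D(m)}m\Bigr|^2\ll xM^{-1/2}.
\]

Every moment of $L(1,\chi_D)$ over negative fundamental $D$ is bounded \cite{Wo}. By H\"older's inequality, we may therefore truncate each factor of $\prod_iL(1,\chi_{L_i(n)})$ at a large height $B$, with a small error in mean. We may then replace each factor by its partial sum up to $M$, truncated to $[0,B]$. It follows that for every $\ve>0$ there is a periodic function $w$ such that
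\[
\sum_{n\in\cN(X)}\Bigl|\prod_{i=1}^kL(1,\chi_{L_i(n)})-w(n)\Bigr|\le\ve X
\]
for all large $X$. Theorem \ref{thm1} applies in each residue class of $n$, because substituting a progression preserves non-proportionality. So its conclusion holds with the weight $w(n)$, and hence with the weight $\prod_iL(1,\chi_{L_i(n)})$. Partial summation inserts the factor $\prod_i|L_i(n)|^{1/2}$ and completes the proof.\qed

\end{document}
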